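\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\begin{document}

\title[Nuclear dimension for polycyclic actions]{Nuclear dimension for actions of virtually polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a virtually polycyclic group acting on a second countable locally compact space $X$ of finite dimension. We show that $C_0(X)\rtimes\Gamma$ has finite nuclear dimension, with no assumption on the stabilizers.
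\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec-intro}

The purpose of this paper is to bound the nuclear dimension of the crossed product of an arbitrary action of a polycyclic group on a finite dimensional space. The result reads as follows.

\begin{thm}\label{thm-main}
Let $\Gamma$ be a virtually polycyclic group which acts on a second countable locally compact Hausdorff space $X$ of finite covering dimension. Then $C_0(X)\rtimes\Gamma$ has finite nuclear dimension. There is a bound which depends only on $\dim X$ and on the Hirsch length of $\Gamma$.
\end{thm}

For minimal homeomorphisms this goes back to Toms and Winter \cite{TW}. Free actions of $\ZZ^m$ were treated by Szab\'o \cite{Sz}, and free actions of nilpotent and virtually nilpotent groups in \cite{SWZ,Bar}. Hirshberg and Wu removed the freeness assumption, first for $\ZZ$ \cite{HW1} and then for all finitely generated virtually nilpotent groups \cite{HW2}. For polycyclic groups of exponential growth the known results lie at two extremes. Free actions on zero-dimensional spaces are covered by \cite{CJMST} together with \cite{GWY}, and free minimal actions by \cite{KN} together with \cite{CETWW}. The case where $X$ is a point is a theorem of Eckhardt and Wu \cite{EW}, which we shall use. To our knowledge the general case was open, even for the shift of a group $\ZZ^2\rtimes\ZZ$ of exponential growth on $\{0,1\}^{\ZZ^2\rtimes\ZZ}$.

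Our approach comes from the proof of the Connes--Kasparov conjecture by Chabert, Echterhoff and Nest \cite{CEN}. They run the Mackey machine on a property of crossed products. The space is cut into strata, each stratum is viewed as a continuous field over its orbit space, and each fibre is induced from a stabilizer. Their strata are supplied by algebraic geometry. For the actions considered here there may be no useful invariant strata and no Hausdorff orbit spaces, so we make two changes. First, the strata are allowed to depend on the finite set which is to be approximated. They are indexed by the Hirsch length of the stabilizers and need not be invariant. Second, the orbit space of a normal subgroup is replaced by the spectrum of an algebra of asymptotically invariant functions. This space is Hausdorff, it turns out to be finite dimensional, and the quotient group acts on it.

As in \cite{CEN}, the method gives a statement with coefficients. A {\em $\Gamma$-$C_0(X)$-algebra} is a separable $C^*$-algebra $A$ with an action of $\Gamma$ and an equivariant nondegenerate $*$-homomorphism from $C_0(X)$ to the center of the multiplier algebra of $A$. For closed $C\subseteq X$ put $A|_C=A/C_0(X\smallsetminus C)A$. The fibre $A_x=A|_{\{x\}}$ carries an action of the stabilizer $\Gamma_x$. Throughout we write
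$$\delta(B)=\dimnuc(B)+1 .$$

\begin{thm}\label{thm-general}
Let $\Gamma$ be virtually polycyclic of Hirsch length $h$, let $X$ be a second countable locally compact Hausdorff $\Gamma$-space with $\dim X\le n$, and let $A$ be a $\Gamma$-$C_0(X)$-algebra. Then
$$\delta(A\rtimes\Gamma)\le 6^{h^2}(h+1)(n+1)^3\,
\sup\{\delta(A_x\rtimes H): x\in X,\ H\le\Gamma_x\}.$$
\end{thm}

An estimate of this form was obtained for virtually nilpotent groups in \cite{HW2}. We do not use that result, and we have not tried to optimize the constant.

It is an open problem to determine the amenable groups whose $C^*$-algebras have finite nuclear dimension \cite[Problem LXXXIV]{STW}. Eckhardt and Wu conjecture that, among finitely generated elementary amenable groups, these are exactly the groups of finite Hirsch length \cite[Conjecture A]{EW}. Theorem \ref{thm-general} confirms this for two further classes, although it does not settle the conjecture in general.

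\begin{cor}\label{cor-groups}
The algebra $C^*(G)$ has finite nuclear dimension in each of the following cases.
\begin{enumerate}
\item $G$ is countable and has an abelian normal subgroup $M$ of finite torsion-free rank such that $G/M$ is virtually polycyclic.
\item $G=K\wr\Gamma$ with $K$ finite and $\Gamma$ virtually polycyclic.
\end{enumerate}
\end{cor}

For virtually nilpotent $\Gamma$, part (ii) is contained in \cite[Theorem C]{EW}.

In \S\ref{sec-prel} we collect the known facts we need and state the covering result, Proposition \ref{prop-main}, on which everything rests. In \S\ref{sec-fields} we combine it with the estimate for continuous fields to obtain Theorem \ref{thm-general}. The covering result is proved in \S\ref{sec-free} for points whose stabilizers look finite on a large ball, and in \S\ref{sec-general} for all points. Theorem \ref{thm-main} and Corollary \ref{cor-groups} are deduced in \S\ref{sec-groups}.

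{\bf Attributions.} Long covers come from \cite{BLR}. The decomposition into invariant zero-dimensional pieces and the packing argument in Lemma \ref{lem-poly} follow Kasprowski and R\"uping \cite{KR} (see also \cite{Bar,HW2}). Bounded paths come from \cite{GWY} and castles from \cite{Kerr}. Climbing a normal series with factors of polynomial growth is the strategy of \cite{CJMST} for free actions, though our proof of the extension step is a different one. Separating points with short periods by quasicentral cut-off functions is the idea of \cite{HW1}. Sorting subgroups by commensurability is modelled on \cite{LW}.

\section{Preliminaries and first reductions}\label{sec-prel}

All acting groups are countable and amenable, so full and reduced crossed products agree. We write $u_g$ for the canonical unitaries, and $(g\cdot f)(x)=f(g^{-1}x)$ for functions.

A {\em $d$-approximation} of a $C^*$-algebra $B$ is a triple $(\M,\psi,\varphi)$. Here $\M=\M_1\oplus\dots\oplus\M_d$ is finite dimensional, $\psi:B\to\M$ is completely positive and contractive (c.p.c.), and $\varphi:\M\to B$ is a linear map whose restriction to each $\M_i$ is c.p.c.\ of order zero. By definition \cite{WZ}, $\delta(B)\le d$ if the identity of $B$ is a pointwise limit of such maps $\varphi\psi$. Since $\|\varphi\psi\|\le d$, it is enough to test this on a set with dense span.

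\begin{thm}\label{thm-known}
\begin{enumerate}
\item $\delta$ does not increase on passing to quotients, and it is unchanged by tensoring with matrices or with the compact operators $\K$. It takes the maximum on finite direct sums, and $\delta(\lim B_i)\le\sup_i\delta(B_i)$.
\item If $Y$ is compact metrizable and $B$ is a separable $C(Y)$-algebra, then $\delta(B)\le(\dim Y+1)\sup_y\delta(B_y)$.
\item A c.p.c.\ order zero map from a finite dimensional $C^*$-algebra to a quotient $B/I$ lifts to a c.p.c.\ order zero map to $B$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i) see \cite[\S2]{WZ}. Part (ii) is due to Carri\'on \cite[Lemma 3.1]{Car}; for this form see \cite[Lemma 3.3]{HW1} and \cite[\S2.1]{EW}. For (iii) see \cite[\S1.2]{Win}.
\end{proof}

We use the following facts about a virtually polycyclic group $Q$ (see \cite{Seg}). Its subgroups and quotients are virtually polycyclic, hence finitely presented. Hirsch length is additive, and a subgroup with the same Hirsch length as $Q$ has finite index. Every subgroup is closed in the profinite topology. There is a torsion-free subgroup of finite index, and there is a nilpotent normal subgroup $N$ with $Q/N$ virtually abelian. If $Q$ has Hirsch length at most $h$, then by \cite{Bass} the groups $N$ and $Q/N$ have polynomial growth of degrees $d_1$ and $d_2$ with
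\begin{equation}\label{eq-degree}
d_1+d_2\le h^2 .
\end{equation}

A subset of a group is called {\em symmetric} if it contains $1$ and is closed under inversion. For a finitely generated group $\Lambda$ we fix a word length $|\cdot|$ and write $B_\Lambda(r)$ for its balls. If $\Lambda$ has polynomial growth of degree $d$ and $\lambda\ge2$ is an integer, then
\begin{equation}\label{eq-doubling}
|B_\Lambda(\lambda r)|\le(\lambda+1)^d|B_\Lambda(r)|\quad\text{for arbitrarily large } r .
\end{equation}
Otherwise the numbers $|B_\Lambda(\lambda^jr_0)|$ would grow too fast.

For dimension theory we refer to \cite{Eng,Pea}. A {\em cover} is always a finite open cover. Its {\em order} is the largest number of members containing a common point. Every cover $\{U_j\}$ of a separable metrizable space of dimension $\le 0$ admits a clopen partition $\{A_j\}$ with $A_j\subseteq U_j$. The next lemma lets us work in dimension zero.

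\begin{lem}\label{lem-zero}
Let a countable group $Q$ act on a compact metrizable space $X$ with $\dim X\le n$.
\begin{enumerate}
\item $X$ is a union of invariant subspaces $X_0,\dots,X_n$ of dimension $\le0$.
\item Let $X'\subseteq X$ be invariant, let $G\subseteq Q$ be finite with $1\in G$, and let $M_1,\dots,M_p$ be relatively open in $X'$. Then there are open sets $\tilde M_j\supseteq M_j$ in $X$ such that an intersection of sets $g\tilde M_j$, $g\in G$, is empty whenever the corresponding intersection of the sets $gM_j$ is empty.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We argue by induction on $n$, for all separable metrizable $Q$-spaces. Choose a countable base whose members have boundaries of dimension $\le n-1$. By the countable closed sum theorem, the union of all translates of these boundaries has dimension $\le n-1$. It is invariant, and its complement has a base of clopen sets.

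(ii)  For $U$ open in $X'$ put $e(U)=\{x\in X: d(x,U)<d(x,X'\smallsetminus U)\}$, where $d(x,\emptyset)=\infty$. This set is open and contains $U$. If $x\in e(U_1)\cap\dots\cap e(U_r)$, then every point of $X'$ whose distance from $x$ is close enough to $d(x,X')$ lies in $U_1\cap\dots\cap U_r$. So we may take $\tilde M_j=\bigcap_{g\in G}g^{-1}e(gM_j)$.
\end{proof}

\begin{defn}
Let $Q$ act on $X$. A {\em tower} is a triple $(H,S,C)$, where $H\le Q$, $S\subseteq Q/H$ is finite and $C\subseteq X$ is $H$-invariant. We call $H$ its {\em group}, $C$ its {\em base} and the sets $sC$, $s\in S$, its {\em levels}. A {\em castle} is a finite family of towers $(H_\tau,S_\tau,C_\tau)$ such that the levels belonging to distinct pairs $(\tau,s)$ are disjoint. For finite $L\subseteq Q$, the {\em $L$-core} of the castle is the union of the levels $sC_\tau$ with $Ls\subseteq S_\tau$. A castle is {\em admissible} if each $C_\tau$ is compact and $H_\tau$ acts on it through a finite group.
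\end{defn}

In Theorem \ref{thm-general} we may assume that $X$ is compact. Indeed, the one-point compactification has dimension $\le n$, and $A$ is an algebra over it with zero fibre at infinity. {\em From now on $\Gamma$ is virtually polycyclic of Hirsch length $h$, $X$ is compact metrizable with $\dim X\le n$, and}
$$c=6^{h^2}(n+1)^2 .$$
Let $X^H$ be the fixed point set of a subgroup $H$. For a finite set $\HH$ of subgroups put $X^{\HH}=\bigcup_{H\in\HH}X^H$.

\begin{prop}\label{prop-main}
Let $L\subseteq\Gamma$ be finite and symmetric, and let $\HH$ be a finite set of subgroups of Hirsch length $k$. Then there is a finite set $\HH'$ of subgroups of Hirsch length greater than $k$ such that every compact subset of $X^{\HH}\smallsetminus X^{\HH'}$ is covered by the $L$-cores of $c$ admissible castles.
\end{prop}

The point is that $\HH'$ does not depend on the compact subset, and that $c$ depends on neither $L$ nor $\HH$.

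\section{Nuclear dimension for continuous fields over castles}\label{sec-fields}

In this section we deduce Theorem \ref{thm-general} from Proposition \ref{prop-main}. Let $A$ be a $\Gamma$-$C(X)$-algebra and let $\beta$ be the supremum in Theorem \ref{thm-general}. We may assume that $\beta$ is finite. The first step is the Mackey machine for a single tower.

\begin{lem}\label{lem-field}
Suppose that $H\le\Gamma$ acts on a compact set $C\subseteq X$ through a finite group. Then $\delta(A|_C\rtimes H)\le(n+1)\beta$.
\end{lem}
\begin{proof}
The space $C/H$ is compact metrizable. It has dimension $\le n$, being the quotient of $C$ by a finite group \cite[Proposition 9.2.16]{Pea}. The algebra $A|_C\rtimes H$ is a $C(C/H)$-algebra with fibres $A|_{Hx}\rtimes H$. Since the orbit $Hx$ is finite, $A|_{Hx}$ is induced from $H_x=H\cap\Gamma_x$, and the fibre is a matrix algebra over $A_x\rtimes H_x$. Now apply Theorem \ref{thm-known}.
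\end{proof}

The levels of an admissible castle may have empty interior. Nevertheless the castle controls the crossed product on a neighborhood of its core.

\begin{prop}\label{prop-castle}
Let an admissible castle be given. Let $L_0\subseteq\Gamma$ be finite and symmetric, let $r\ge1$ and $\eps>0$, and let $\F$ be a finite set of elements of the form $bu_l$ with $b\in A$, $l\in L_0$. Then there are a continuous function $e:X\to[0,1]$ and an $(n+1)\beta$-approximation $(\M,\psi,\varphi)$ of $A\rtimes\Gamma$ such that
\begin{enumerate}
\item $e=1$ on a neighborhood of the $L_0^r$-core of the castle,
\item $\|l\cdot e-e\|\le 2/r$ for all $l\in L_0$,
\item $\|\varphi\psi(a)-eae\|<\eps$ for all $a\in\F$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(H_\tau,S_\tau,C_\tau)$ be the towers and put $S^0_\tau=\{s:L_0^rs\subseteq S_\tau\}$. For $s\in\Gamma/H_\tau$ choose a representative $g_s\in\Gamma$, and put
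$$f_\tau(s)=\max\Big(\{0\}\cup\{1-\tfrac jr: j\ge 0,\ s\in L_0^jS^0_\tau\}\Big).$$
Then $f_\tau=1$ on $S_\tau^0$, we have $|f_\tau(ls)-f_\tau(s)|\le1/r$ for $l\in L_0$, and $f_\tau(s)>0$ implies $L_0s\subseteq S_\tau$.

For $m\ge1$ choose continuous functions $\chi_{\tau,m}:X\to[0,1]$ which equal $1$ near $C_\tau$, are supported within distance $1/m$ of $C_\tau$, and satisfy $\|g\cdot\chi_{\tau,m}-\chi_{\tau,m}\|\to0$ for every $g\in H_\tau$. They are obtained by averaging, over a F\o lner set of $H_\tau$, a function which equals $1$ near $C_\tau$ and has sufficiently small support. For large $m$ the functions $g_s\cdot\chi_{\tau,m}$, $s\in S_\tau$, have pairwise disjoint supports. Put
$$e_m=\sum_\tau\sum_{s\in S_\tau}f_\tau(s)\,g_s\cdot\chi_{\tau,m}.$$
For large $m$ this function takes values in $[0,1]$ and satisfies (i). For $l\in L_0$ we have $lg_s\in g_{ls}H_\tau$. Hence $l\cdot e_m$ differs from $\sum_\tau\sum_{s\in S_\tau}f_\tau(l^{-1}s)\,g_s\cdot\chi_{\tau,m}$ by a term which tends to $0$. So (ii) holds for large $m$.

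Consider the algebras
$$\tilde B=\bigoplus_\tau M_{S_\tau}(A\rtimes H_\tau),\qquad B=\bigoplus_\tau M_{S_\tau}(A|_{C_\tau}\rtimes H_\tau)$$
and the quotient map $q:\tilde B\to B$. By Lemma \ref{lem-field}, $\delta(B)\le(n+1)\beta$. Let $\mathbb E_\tau:A\rtimes\Gamma\to A\rtimes H_\tau$ be the conditional expectation. Define $\Theta:A\rtimes\Gamma\to\tilde B$ and $\Phi_m:\tilde B\to A\rtimes\Gamma$ by
\begin{align*}
\Theta(a)_{\tau,s,s'}&=f_\tau(s)f_\tau(s')\,\mathbb E_\tau(u_{g_s}^*au_{g_{s'}}),\\
\Phi_m(y)&=\sum_\tau\sum_{s,s'\in S_\tau}u_{g_s}\,\chi_{\tau,m}\,y_{\tau,s,s'}\,\chi_{\tau,m}\,u_{g_{s'}}^* .
\end{align*}
The map $\Theta$ is c.p.c. Let $a=bu_l\in\F$ and $f_{\tau'}(s')>0$. Then $ls'C_{\tau'}$ is a level. So for large $m$ the term $(g_s\cdot\chi_{\tau,m})\,a\,(g_{s'}\cdot\chi_{\tau',m})$ vanishes unless $\tau=\tau'$ and $s=ls'$. Also, $\mathbb E_\tau(u_{g_s}^*au_{g_{s'}})$ equals $u_{g_s}^*au_{g_{s'}}$ if $s=ls'$ and is zero otherwise. It follows that
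\begin{equation}\label{eq-factor}
\Phi_m\Theta(a)=e_mae_m\qquad\text{for $a\in\F$ and large $m$.}
\end{equation}

We can write $\Phi_m(y)=V_myV_m^*$, where $V_m$ is the row with entries $u_{g_s}\chi_{\tau,m}$. For large $m$, $V_m^*V_m$ is the diagonal matrix with entries $\chi_{\tau,m}^2$. This matrix is a contraction which asymptotically commutes with $\tilde B$ and asymptotically annihilates $\ker q$. Therefore the maps $\Phi_m$ induce a c.p.c.\ order zero map
$$\Phi:B\to\prod_m(A\rtimes\Gamma)\Big/\bigoplus_m(A\rtimes\Gamma).$$
Choose an $(n+1)\beta$-approximation $(\M,\psi_0,\varphi_0)$ of $B$ such that $\varphi_0\psi_0$ moves each element of $q\Theta(\F)$ by less than $\eps$. By Theorem \ref{thm-known}(iii), $\Phi\varphi_0$ lifts to a sequence of maps $\varphi_m:\M\to A\rtimes\Gamma$ which are c.p.c.\ of order zero on each of the given summands. Put $\psi=\psi_0q\Theta$. By (\ref{eq-factor}), $\limsup_m\|\varphi_m\psi(a)-e_mae_m\|<\eps$ for $a\in\F$. So we may take $e=e_m$ and $\varphi=\varphi_m$ with $m$ large.
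\end{proof}

\begin{prop}\label{prop-thm}
Proposition \ref{prop-main} implies Theorem \ref{thm-general}.
\end{prop}
\begin{proof}
Let $\eps>0$, let $L_0$ be finite and symmetric, and let $\F$ be a finite set of elements $bu_l$ with $\|b\|\le1$ and $l\in L_0$. Put $p=(h+1)c$, choose $r$ with $2p^2/\sqrt r<\eps$, and put $L=L_0^r$.

We first fix the strata, going upwards in Hirsch length. Let $\HH_0$ consist of the trivial subgroup. Given $\HH_0,\dots,\HH_k$, let $\HH_k'$ be the family provided by Proposition \ref{prop-main} for $L$ and $\HH_k$. Let $\HH_{k+1}$ consist of the members of $\HH_0'\cup\dots\cup\HH_k'$ of Hirsch length $k+1$. Then $\HH'_k\subseteq\HH_{k+1}\cup\dots\cup\HH_h$ for all $k\le h$.

Now we go downwards and construct functions $e_1,\dots,e_p$, using $c$ of them for each $k=h,h-1,\dots,0$. Suppose that we have arrived at $k$. Let $O$ be the union of the interiors of the sets $\{e_i=1\}$ constructed so far, and suppose that $O$ contains $X^{\HH_j}$ for all $j>k$. Then $X^{\HH_k}\smallsetminus O$ is compact and misses $X^{\HH_k'}$. So it is covered by the $L$-cores of $c$ admissible castles. We apply Proposition \ref{prop-castle} to these castles one after another. For the construction of $e_i$ we use the tolerance $\eps/p$ and the finite set $w_i\F w_i$, where
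$$w_i=\prod_{j<i}(1-e_j^2)^{1/2}.$$
We obtain $(n+1)\beta$-approximations $(\M_i,\psi_i,\varphi_i)$ with
$$\|\varphi_i\psi_i(w_iaw_i)-e_iw_iaw_ie_i\|<\eps/p\qquad(a\in\F).$$
After these $c$ steps the enlarged set $O$ contains $X^{\HH_k}$.

Since $X^{\HH_0}=X$, we end with $\prod_i(1-e_i^2)=0$. Hence the functions $v_i=e_iw_i$ satisfy $\sum_iv_i^2=1$. Each $v_i$ is a product of at most $p$ functions with values in $[0,1]$, and each of these is moved at most $2/\sqrt r$ by $l\in L_0$. Thus for $a=bu_l\in\F$ we have
$$\Big\|\sum_iv_iav_i-a\Big\|\le\sum_i\|l\cdot v_i-v_i\|\le 2p^2/\sqrt r<\eps .$$
Put $\psi(a)=(\psi_i(w_iaw_i))_i\in\bigoplus_i\M_i$ and $\varphi=\sum_i\varphi_i$. This is a $p(n+1)\beta$-approximation with $\|\varphi\psi(a)-a\|<2\eps$ on $\F$. Finally, $p(n+1)=6^{h^2}(h+1)(n+1)^3$.
\end{proof}

\section{The almost free case}\label{sec-free}

The aim of this section is the following result. It will be applied to subquotients of $\Gamma$.

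\begin{prop}\label{prop-free}
Let $Q$ be virtually polycyclic of Hirsch length at most $h$, and let $L\subseteq Q$ be finite and symmetric. Then there is a finite symmetric set $B\subseteq Q$ with the following property. Let $Y$ be a compact metrizable $Q$-space with $\dim Y\le n$. Let $Z\subseteq Y$ be compact, and suppose that no element of infinite order in $B$ fixes a point of $Z$. Then $Z$ is covered by the $L$-cores of $c$ castles whose groups are finite, whose bases are compact, and whose levels lie in $BZ$.
\end{prop}

For a finite set $F$ of group elements, a cover of $Y$ is called {\em $F$-long} if each set $Fy$, $y\in Y$, is contained in one of its members. Equivalently, the open sets $U^F=\{y:Fy\subseteq U\}$ still cover $Y$ as $U$ runs through the cover. We begin with groups of polynomial growth. The first two lemmas make no assumption on stabilizers.

\begin{lem}\label{lem-poly}
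Let $\Lambda$ be a finitely generated group of polynomial growth of degree $d$, and let $L\subseteq\Lambda$ be finite. Then there is a finite set $B\subseteq\Lambda$ such that every $B$-long cover of every compact metrizable $\Lambda$-space $Y$ has an $L$-long refinement of order at most $6^d(\dim Y+1)$.
\end{lem}
\begin{proof}
By (\ref{eq-doubling}) there is a ball $F\supseteq L$ with $|F^5|\le6^d|F|$. Put $B=F^4$ and let $\{U_j\}$ be a $B$-long cover. We may assume that $\dim Y$ is finite. Let $Y'$ be one of the $\dim Y+1$ invariant subspaces in Lemma \ref{lem-zero}(i). Choose a clopen partition $\{A_j\}$ of $Y'$ with $A_j\subseteq U_j^B$, and define clopen subsets of $Y'$ recursively by
$$M_j=A_j\smallsetminus F^2(M_1\cup\dots\cup M_{j-1}).$$
Then the sets $F^2M_j$ cover $Y'$.

Suppose that $y\in F^4M_j$ for all $j$ in a set $J$, and choose $g_j\in F^4$ with $g_jy\in M_j$. For $j<j'$ we have $M_{j'}\cap F^2M_j=\emptyset$. Hence the subsets $Fg_j$ of $F^5$, $j\in J$, are pairwise disjoint, and $|J|\le6^d$.

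By Lemma \ref{lem-zero}(ii) there are open sets $\tilde M_j$ in $Y$ with $M_j\subseteq\tilde M_j\subseteq U_j^B$ such that the family $\{F^4\tilde M_j\}$ has order at most $6^d$. We have $F^4\tilde M_j\subseteq U_j$. For each $y\in Y'$ the set $F^2y$ lies in one of the sets $F^4\tilde M_j$. The union of these families over all $Y'$ is the required refinement.
\end{proof}

For the rest of this section $Q$ is as in Proposition \ref{prop-free}. Fix a nilpotent normal subgroup $N$ with virtually abelian quotient $\pi:Q\to P=Q/N$, and let $d_1,d_2$ be as in (\ref{eq-degree}). Put
$$D=6^{h^2}(n+1).$$
The order of the quantifiers in the next lemma matters: the length required in the direction of $P$ does not depend on the number of members of the cover.

\begin{lem}\label{lem-extension}
For every finite $L\subseteq Q$ there is a finite $W\subseteq Q$ with the following property. For every integer $K$ there is a finite $E\subseteq N$ such that every $WE$-long cover, with at most $K$ members, of a compact metrizable $Q$-space of dimension $\le n$ has an $L$-long refinement of order at most $D$.
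\end{lem}
\begin{proof}
Choose a finite set $W$ such that $\pi(W)$ is the set provided by Lemma \ref{lem-poly} for $\pi(L)\subseteq P$. Suppose that the assertion fails for some $K$. Then for each $m$ there are a space $Y_m$ and a $WB_N(m)$-long cover $\{U_1^m,\dots,U_K^m\}$ of $Y_m$ which has no such refinement. The group $Q$ acts on
$$\D=\prod_mC(Y_m)\Big/\bigoplus_mC(Y_m).$$
Let $\Omega$ be the spectrum of the fixed point algebra $\D^N$. It is a compact Hausdorff $P$-space, and it will play the role of the orbit space of $N$. Statements about sequences are always meant for large $m$.

We need the following observation.
\begin{itemize}
\item[$(*)$] Let $\{V_1^m,\dots,V_p^m\}$ be $B_N(\rho_m)$-long covers of $Y_m$, with $p$ fixed and $\rho_m\to\infty$. Then there are elements $g_i=(g_i^m)_m\in\D^N$ such that $g_i^m\ge0$, $\max_ig_i^m=1$, and $g_i^m$ vanishes outside $V_i^m$.
\end{itemize}
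To see this, choose continuous functions $\theta_i^m\ge0$ with $\max_i\theta_i^m=1$ which vanish outside $(V_i^m)^{B_N(\rho_m)}$, and put
$$g_i^m=\max_{\gamma\in B_N(\rho_m)}\Big(1-\frac{|\gamma|}{\rho_m}\Big)\,\gamma\cdot\theta_i^m .$$
Each generator of $N$ moves $g_i^m$ by at most $1/\rho_m$.

{\em Step 1: $\dim\Omega+1\le D_1:=6^{d_1}(n+1)$.} Given a cover of $\Omega$, choose a subordinate partition of unity $f_1,\dots,f_p\in\D^N$, and represent $f_i$ by functions $f_i^m\ge0$. These are asymptotically $N$-invariant and their sum tends uniformly to $1$. So for every finite $E\subseteq N$ the sets $\{f_i^m>1/(3p)\}$ form an $E$-long cover of $Y_m$ for large $m$. Apply Lemma \ref{lem-poly} to $N$, and merge members of the refinement which lie in the same set. We get $B_N(\rho_m)$-long covers of order at most $D_1$, with $\rho_m\to\infty$, by sets $V_i^m\subseteq\{f_i^m>1/(3p)\}$.

Let $g_i\in C(\Omega)$ be given by $(*)$. Then $\max_ig_i=1$ and $g_i\le3pf_i$, and the product of any $D_1+1$ distinct $g_i$ is zero. Hence the sets $\{g_i>0\}$ form a refinement of the given cover of order at most $D_1$.

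{\em Step 2: the action of $P$.} The sets $(U_i^m)^W$, $1\le i\le K$, form a $B_N(m)$-long cover of $Y_m$. Let $g_1,\dots,g_K\in C(\Omega)$ now denote the functions obtained from these covers by $(*)$.

By Marde\v si\'c's factorization theorem \cite{Eng}, every separable unital $C^*$-subalgebra of $C(\Omega)$ lies in a separable one whose spectrum has dimension at most $\dim\Omega$. Start with the algebra generated by the $g_i$, and alternate this enlargement with passing to the $P$-invariant algebra generated. The closure of the union is an invariant subalgebra $C(\Omega')$ containing the $g_i$. The space $\Omega'$ is compact metrizable. It is an inverse limit of compact spaces of dimension at most $\dim\Omega$, so $\dim\Omega'+1\le D_1$.

The sets
$$G_i=\Big\{\sum_{w\in W}w\cdot g_i>0\Big\}=\pi(W)\{g_i>0\}$$
form a $\pi(W)$-long cover of $\Omega'$. By the choice of $W$, it has a $\pi(L)$-long refinement $\{V_j\}$ of order at most $6^{d_2}D_1\le D$. Say $V_j\subseteq G_{i(j)}$. Choose $\theta_j\ge0$ in $C(\Omega')$ with $\max_j\theta_j=1$ and $\pi(L)\supp\theta_j\subseteq V_j$. Then the following finitely many relations hold in $\D$.
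\begin{itemize}
\item[(a)] $\prod_{j\in J}l_j\cdot\theta_j=0$ whenever $|J|=D+1$ and $l_j\in L$.
\item[(b)] $l\cdot\theta_j\le\lambda\sum_{w\in W}w\cdot g_{i(j)}$ for all $j$ and all $l\in L$, with a suitable constant $\lambda$.
\end{itemize}

{\em Step 3: descent to $Y_m$.} Represent $\theta_j$ by functions $\theta_j^m\ge0$ and put $V_j^m=L\{\theta_j^m>1/2\}$. For large $m$ these sets form an $L$-long cover of $Y_m$. By (a) its order is at most $D$. By (b),
$$V_j^m\subseteq W\{g^m_{i(j)}>0\}\subseteq U^m_{i(j)} .$$
This contradicts the choice of the covers $\{U_i^m\}$.
\end{proof}

To apply this lemma we need covers with a controlled number of members. Here the stabilizers enter. Let $F\subseteq Q$ be symmetric. An {\em $F$-path} in a set $U$ is a finite sequence $y,\ l_1y,\ \dots,\ l_t\cdots l_1y$ of points of $U$, given together with the elements $l_i\in F$. Its {\em displacement} is $l_t\cdots l_1$. Fix a torsion-free subgroup $Q'\le Q$ of finite index $\iota$, and put $k_0=14\iota$.

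\begin{lem}\label{lem-colour}
Let $F\subseteq Q$ be finite and symmetric, with $|F^{k_0+1}|\le\kappa|F|$ for an integer $\kappa$. Let $Y$ be a compact metrizable $Q$-space with $\dim Y\le n$. Let $Z\subseteq Y$ be compact, and suppose that no element of infinite order in $F^{k_0+2}$ fixes a point of $Z$. Then $Y$ has an $F$-long cover $\{U_0,\dots,U_{\kappa(n+1)}\}$ such that $U_0=Y\smallsetminus Z$ and, for $j\ge1$, every $F$-path in $U_j$ has its displacement in $F^{7\iota+6}$.
\end{lem}
\begin{proof}
Put $G=(F^{k_0}\cap Q')\smallsetminus\{1\}$. Call a set $M$ {\em independent} if $GM\cap M=\emptyset$. No element of $G$ fixes a point of the compact set $Z'=FZ$, so finitely many independent open sets cover $Z'$.

Let $Y'$ be one of the $n+1$ subspaces in Lemma \ref{lem-zero}(i). Add $Y\smallsetminus Z'$ to the open sets just found, and refine by a clopen partition of $Y'$. This gives independent clopen sets $A_1,\dots,A_q\subseteq Y'$ whose union $T$ contains $Z'\cap Y'$. Every clopen $T'\subseteq T$ contains an independent clopen set $M$ with $T'\subseteq M\cup GM$. It is obtained by running through the sets $T'\cap A_i$ and adding at each step the points which are not $G$-translates of points chosen before. For $j=1,\dots,\kappa$ let $M_j$ be such a set for
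$$T'=T\smallsetminus F^2(M_1\cup\dots\cup M_{j-1}).$$

We claim that the sets $F^2M_j$ cover $T$. If $y\in T$ lies in none of them, then for each $j$ there is $g_j\in F^{k_0}$ with $g_jy\in M_j$. The $\kappa+1$ sets $F,Fg_1,\dots,Fg_\kappa$ are then pairwise disjoint subsets of $F^{k_0+1}$, which is impossible.

By Lemma \ref{lem-zero}(ii) we can enlarge the $M_j$ to independent open subsets of $Y$. Doing this for all $Y'$, we get independent open sets $M_1,\dots,M_{\kappa(n+1)}$ such that the sets $F^2M_j$ cover $Z'$. Put $U_j=F^3M_j$. If $y\in Z'$, then $Fy$ lies in some $U_j$ with $j\ge1$. Otherwise $Fy\subseteq U_0$.

Fix $y\in M_j$, and let $R_t$ be the set of displacements of $F^7$-paths in $M_j$ which start at $y$ and have at most $t$ steps. If $g,g'\in R_\iota$, then $g'g^{-1}\in F^{k_0}$ maps the point $gy\in M_j$ into $M_j$. So $g'g^{-1}\notin G$, and $R_\iota$ injects into $Q'\backslash Q$. Hence $|R_\iota|\le\iota$. The sets $R_t$ increase strictly until they become constant, so they all lie in $R_\iota\subseteq F^{7\iota}$.

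Finally, write each point of an $F$-path in $U_j$ as $f_iy_i$ with $f_i\in F^3$ and $y_i\in M_j$. The $y_i$ form an $F^7$-path in $M_j$ with steps $f_i^{-1}l_if_{i-1}$. So the original path has its displacement in $F^3F^{7\iota}F^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-free}]
{\em Step 1: the constants.} Put $L_1=L^2$, and let $W$ be given by Lemma \ref{lem-extension} for the set $L_1^D$. Choose a finite symmetric set $W_1\supseteq W\cup L_1$, and consider the symmetric sets $F_\rho=W_1B_N(\rho)W_1$. Conjugation by a fixed element of $Q$ multiplies word length in $N$ by at most a constant. Hence there is an integer $\lambda\ge2$ with
$$F_\rho^{\,k_0+1}\subseteq W_1^{2k_0+2}B_N(\lambda\rho)\qquad\text{for all }\rho .$$
By (\ref{eq-doubling}) there is therefore an integer $\kappa$ such that $|F_\rho^{\,k_0+1}|\le\kappa|F_\rho|$ for arbitrarily large $\rho$. Let $E$ be given by Lemma \ref{lem-extension} for $K=\kappa(n+1)+1$. Fix one of these $\rho$ with $E\subseteq B_N(\rho)$, and put
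$$F=F_\rho,\qquad B_1=F^{7\iota+6},\qquad B=F^{14\iota+13}.$$

Now let $Y$ and $Z$ be as in the proposition. The cover $\{U_j\}$ of Lemma \ref{lem-colour} is $WE$-long and has $K$ members. So it has an $L_1^D$-long refinement $\{V_\alpha\}$ of order at most $D$. If $V_\alpha$ meets $Z$, then it lies in some $U_j$ with $j\ge1$, so all $L_1$-paths in $V_\alpha$ have their displacement in $B_1$.

{\em Step 2: $D$ sets with bounded paths.} Let $Y'$ be one of the $n+1$ subspaces in Lemma \ref{lem-zero}(i). Choose a clopen partition $\{A_\alpha\}$ of $Y'$ with $L_1^DA_\alpha\subseteq V_\alpha$. For $y\in Y'$ and $0\le t\le D$ put
$$J_t(y)=\{\alpha: L_1^ty\cap A_\alpha\ne\emptyset\}.$$
These sets are nonempty, increasing in $t$ and locally constant in $y$. If $\alpha\in J_t(y)$, then $y\in V_\alpha$. So $|J_D(y)|\le D$, and $J_t(y)=J_{t+1}(y)$ for some $t<D$. Hence $Z\cap Y'$ is covered by the $D$ clopen sets
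$$O_t=\{y\in Y': J_t(y)=J_{t+1}(y)\text{ and }V_\alpha\cap Z\neq\emptyset\text{ for some }\alpha\in J_t(y)\},$$
where $0\le t<D$. If $y,y'\in O_t$ and $y'\in L_1y$, then $J_t(y)\subseteq J_{t+1}(y')=J_t(y')$, and conversely. Thus every $L_1$-path in $O_t$ stays in a single $V_\alpha$ which meets $Z$. Its displacement lies in $B_1$.

{\em Step 3: a castle for each $O=O_t$.} For $y\in O$ let $R(y)\subseteq B_1$ be the set of displacements of $L_1$-paths in $O$ starting at $y$. It is determined by $\{g\in B_1:gy\in O\}$, so it is locally constant in $y$. We have
$$1\in R(y),\qquad R(gy)=R(y)g^{-1}\quad\text{for }g\in R(y).$$
Among the finitely many sets $R(y)$, choose one representative $R$ of each class under right translation. Put
$$H_R=\{g\in Q:Rg=R\},\qquad C_R=\{y\in O:R(y)=R\}.$$
Then $H_R\subseteq R$ is a finite group and $C_R$ is an $H_R$-invariant clopen subset of $Y'$. The sets $RC_R$ cover $O$: if $R=R(y)g^{-1}$, then $g\in R(y)$, $g^{-1}\in R$ and $gy\in C_R$.

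We claim that the towers $(H_R,LR/H_R,C_R)$ form a castle. Suppose that $lgy=l'g'y'$ with $l,l'\in L$, $g\in R$, $g'\in R'$, $y\in C_R$ and $y'\in C_{R'}$. There is an $L_1$-path in $O$ which goes from $y$ to $gy$, then to $g'y'$ by the step $l'^{-1}l$, and then to $y'$. Its displacement is $\gamma=(l'g')^{-1}lg$. Hence $R'=R\gamma^{-1}$. It follows that $R'=R$ and $\gamma\in H_R$, that is, $lgH_R=l'g'H_R$. This proves the claim. The $L$-core of this castle contains all the sets $RC_R$.

{\em Step 4: compact bases.} By Lemma \ref{lem-zero}(ii), applied with $G=LB_1$, we can enlarge the $C_R$ to open subsets $\tilde C_R$ of $Y$ while keeping distinct levels disjoint. Replacing $\tilde C_R$ by the intersection of its $H_R$-translates, we get a castle with open bases. Letting $Y'$ and $t$ vary, we obtain $D(n+1)=c$ castles such that the open sets $g\tilde C_R$, $g\in R$, cover $Z$.

Choose compact sets $Z_{g,R}\subseteq Z\cap g\tilde C_R$ which still cover $Z$. Replace each base $\tilde C_R$ by its compact invariant subset $H_R\bigcup_{g\in R}g^{-1}Z_{g,R}$. The $L$-cores still cover $Z$. The new base lies in $R^{-1}Z$, so the levels lie in $LRR^{-1}Z\subseteq BZ$.
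\end{proof}

\section{The general case}\label{sec-general}

We now prove Proposition \ref{prop-main}. The idea is to divide out the stabilizer and apply Proposition \ref{prop-free} to the quotient. Since stabilizers are only controlled up to finite index, we work with commensurators. The following lemma is known (see \cite{CKRW} for a general version), and we include its short proof.

\begin{lem}\label{lem-comm}
Let $H\le\Gamma$, and let $\Lambda$ be the group of all $g\in\Gamma$ such that $gHg^{-1}$ is commensurable with $H$. Then every finite index subgroup $H_1$ of $H$ contains a finite index subgroup which is normal in $\Lambda$.
\end{lem}
\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $\Lambda$. The group $H_2=H_1\cap\bigcap_{\sigma\in\Sigma}\sigma^{-1}H\sigma$ has finite index in $H$ and is closed in the profinite topology of $\Lambda$. Hence there is a normal subgroup $M$ of finite index in $\Lambda$ with $M\cap H\subseteq H_2$. For $\sigma\in\Sigma$ we get $\sigma(M\cap H)\sigma^{-1}\subseteq M\cap H$. So $M\cap H$ is the required subgroup.
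\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
{\em Step 1: the family $\HH'$.} Call two subgroups equivalent if one is commensurable with a conjugate of the other. Choose representatives $H_1,\dots,H_p$ for the classes occurring in $\HH$, and let $\Lambda_i$ be the commensurator of $H_i$. For each $H\in\HH$ choose $t_H\in\Gamma$ such that $t_H^{-1}Ht_H$ is commensurable with one of the $H_i$. Let $T$ consist of $1$ and the elements $t_H$.

By Lemma \ref{lem-comm}, each $H_i$ has a finite index subgroup $K_i$ which is normal in $\Lambda_i$ and is contained in all those groups $t_H^{-1}Ht_H$ that are commensurable with $H_i$. Then
\begin{equation}\label{eq-cover}
X^{\HH}\subseteq\bigcup_iTX^{K_i}.
\end{equation}
The group $Q_i=\Lambda_i/K_i$ has Hirsch length at most $h$. It acts on the compact space $X^{K_i}$, which has dimension at most $n$.

Put $G=(LT)^{-1}LT$, and let $L_i$ be the image of $G\cap\Lambda_i$ in $Q_i$. Choose a finite set $B_i\subseteq\Lambda_i$ whose image is the set provided by Proposition \ref{prop-free} for $Q_i$ and $L_i$. We may assume that $1\in B_i$. Let $\HH''$ consist of those among the groups
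$$\langle K_i,b\rangle\quad(b\in B_i),\qquad\quad\langle K_i,\gamma^{-1}K_j\gamma\rangle\quad(\gamma\in G)$$
whose Hirsch length is greater than $k$. Let $\HH'$ consist of all groups $gHg^{-1}$ with $H\in\HH''$ and $g\in\bigcup_iTB_i^{-1}$.

{\em Step 2: castles for the groups $Q_i$.} Let $Z\subseteq X^{\HH}\smallsetminus X^{\HH'}$ be compact, and put $Z_i=X^{K_i}\cap T^{-1}Z$. By (\ref{eq-cover}), the sets $TZ_i$ cover $Z$. By the definition of $\HH'$,
\begin{equation}\label{eq-avoid}
B_iZ_i\cap X^{\HH''}=\emptyset .
\end{equation}
If $b\in B_i$ has infinite order modulo $K_i$, then $\langle K_i,b\rangle\in\HH''$, so $b$ fixes no point of $Z_i$. Thus Proposition \ref{prop-free} applies. We get castles $\mathcal C_{i,1},\dots,\mathcal C_{i,c}$ for the action of $Q_i$ on $X^{K_i}$, with finite groups, compact bases and levels in $B_iZ_i$, whose $L_i$-cores cover $Z_i$.

{\em Step 3: induction to $\Gamma$.} Let $(\bar H,S,C)$ be a tower of $\mathcal C_{i,\nu}$. Let $H$ be the inverse image of $\bar H$ in $\Lambda_i$, so that $S\subseteq\Lambda_i/H\subseteq\Gamma/H$. The group $H$ acts on $C$ through the finite group $\bar H$. Put $S^0=\{s\in S:L_is\subseteq S\}$, and form the $\Gamma$-tower
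$$(H,\;LTS^0,\;C).$$
Let $\mathcal C_\nu$ be the family of all towers obtained in this way from $\mathcal C_{1,\nu},\dots,\mathcal C_{p,\nu}$. We claim that $\mathcal C_\nu$ is a castle.

Suppose that two levels $gsC$ and $g's'C'$ meet. Here $g,g'\in LT$, $s\in S^0$ and $s'\in S'^{\,0}$, and the two towers come from $\mathcal C_{i,\nu}$ and $\mathcal C_{j,\nu}$. Put $\gamma=g'^{-1}g\in G$, and choose $x\in sC$ with $\gamma x\in s'C'$. Then $x$ lies in $B_iZ_i$ and is fixed by $\langle K_i,\gamma^{-1}K_j\gamma\rangle$. By (\ref{eq-avoid}) this group has Hirsch length $k$. It therefore contains both $K_i$ and $\gamma^{-1}K_j\gamma$ with finite index, so these two groups are commensurable. It follows that $i=j$ and $\gamma\in\Lambda_i$.

Now $\gamma$ maps into $L_i$, so $\gamma s\in S$. The levels $\gamma sC$ and $s'C'$ of the castle $\mathcal C_{i,\nu}$ both contain $\gamma x$. Hence the two towers coincide and $\gamma s=s'$, that is, $gs=g's'$. This proves the claim.

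The castles $\mathcal C_1,\dots,\mathcal C_c$ are admissible. Their $L$-cores contain all the sets $TS^0C$, hence all the sets $TZ_i$, hence $Z$.
\end{proof}

By Proposition \ref{prop-thm}, this also completes the proof of Theorem \ref{thm-general}.

\section{Relations to group $C^*$-algebras}\label{sec-groups}

It remains to bound the contribution of the stabilizers in the cases of interest. For this we quote the following result.

\begin{thm}[{\cite[Theorem A]{EW}}]\label{thm-EW}
For every $h$ there is a number $\nu(h)$ such that $\delta(C^*(H))\le\nu(h)$ for all virtually polycyclic groups $H$ of Hirsch length at most $h$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $A=C_0(X)$ we have $A_x\rtimes H=C^*(H)$. So Theorems \ref{thm-general} and \ref{thm-EW} give
$$\delta(C_0(X)\rtimes\Gamma)\le6^{h^2}(h+1)(\dim X+1)^3\,\nu(h).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-groups}]
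(i) Put $\Gamma=G/M$, let $h$ be its Hirsch length, and let $n$ be the torsion-free rank of $M$. The dual group $X=\widehat M$ is compact metrizable of dimension $n$, and $C^*(G)$ is a twisted crossed product of $C(X)$ by $\Gamma$. By the stabilization trick \cite{PR}, the stabilized twisted action is exterior equivalent to an ordinary action of $\Gamma$ on $A=C(X)\otimes\K$, and $A\rtimes\Gamma\cong C^*(G)\otimes\K$. Exterior equivalence does not change the action on $X$, and it passes to fibres and subgroups.

Let $\chi\in X$ and $H\le\Gamma_\chi$, and let $G_H$ be the inverse image of $H$ in $G$. Then $A_\chi\rtimes H$ is stably isomorphic to the quotient of $C^*(G_H)$ on which $M$ acts by $\chi$. This is a quotient of $C^*(E)$, where $E=G_H/\ker\chi$ is a central extension of $H$ by $M/\ker\chi$.

Let $E_1\le E$ be finitely generated. Its image in $H$ is finitely presented, so the central kernel of $E_1\to H$ is finitely generated. Thus $E_1$ is virtually polycyclic of Hirsch length at most $h+n$. Passing to the inductive limit we get $\delta(C^*(E))\le\nu(h+n)$. Now apply Theorem \ref{thm-general}.

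(ii) We have $C^*(K\wr\Gamma)=A\rtimes\Gamma$, where $\Gamma$ permutes the factors of $A=\bigotimes_{\Gamma}C^*(K)$. This is an algebra over the zero-dimensional space $X=\widehat K^{\,\Gamma}$, with fibres
$$A_x=\bigotimes_{g\in\Gamma}M_{d(x_g)}(\CC),$$
where $d(x_g)$ is the degree of the representation $x_g$. A subgroup $H\le\Gamma_x$ permutes these factors freely.

If $H$ is finite, then $A_x\rtimes H$ is an AF-algebra, so $\delta(A_x\rtimes H)=1$. If $A_x=\CC$, then Theorem \ref{thm-EW} applies. In the remaining case infinitely many factors are nontrivial, so $A_x$ is a UHF algebra. In particular it is simple, nuclear and $\mathcal Z$-stable, with a unique tracial state. Each element of $H\smallsetminus\{1\}$ moves every factor, so it acts nontrivially on central sequences and is outer.

By \cite{Kis}, the crossed product $A_x\rtimes H$ is simple. By \cite[Theorem 1.1]{Sato}, the crossed product of a unital separable simple nuclear $\mathcal Z$-stable algebra with unique trace by a countable amenable group is $\mathcal Z$-stable. By \cite{CETWW}, unital separable simple nuclear $\mathcal Z$-stable algebras have nuclear dimension at most one. Thus $\delta(A_x\rtimes H)\le\max(2,\nu(h))$ in all cases, where $h$ is the Hirsch length of $\Gamma$. Theorem \ref{thm-general} finishes the proof.
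\end{proof}

\end{document}
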